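\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\def\R{\mathbb{R}}
\def\d{\partial}
\def\e{\epsilon}
\def\k{\kappa}
\def\l{\lambda}
\def\O{\Omega}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The Yamabe invariant of a tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
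We prove that a non-obtuse tetrahedron of constant curvature maximizes the Yamabe constant among all Riemannian tetrahedra whose dihedral angles are no larger than its own. The same holds for convex pyramids with acute base angles, under a restriction on the edge lengths in the spherical case. For hyperbolic models this gives a sharp lower bound for the volume in terms of the scalar curvature and the dihedral angles, with rigidity. For spherical models it solves the Yamabe problem with minimal faces on tetrahedra with constant non-obtuse angles.

MSC classes: 53C21, 53C18, 53C24.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intr}

Let $(M,g)$ be a compact Riemannian three-manifold, possibly with boundary. Its Yamabe constant is the conformal invariant
\begin{equation}\label{def:Q}
Q(M,g)=\inf_{0\neq u\in H^1(M)}
\frac{\int_M(8|\nabla u|^2+R_gu^2)+2\int_{\d M}H_gu^2}{\left(\int_Mu^6\right)^{1/3}},
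\end{equation}
where $R_g$ is the scalar curvature and $H_g$ is the mean curvature of $\d M$, positive for a Euclidean ball. Minimizers correspond to conformal metrics with constant scalar curvature and minimal boundary. Upper bounds for \eqref{def:Q} underlie both their existence \cite{escobar} and the convergence of the Yamabe flow \cite{almaraz-sun}. The bounds used there compare $M$ with the sphere or the hemisphere by means of concentrated test functions.

The best bound valid for all metrics is the Yamabe invariant $\sigma(M)=\sup_gQ(M,g)$. R. Schoen \cite{schoen} conjectured that on a closed space form it is attained by the metric of constant curvature. For hyperbolic three-manifolds this follows from Perelman's work; see \cite{ail}, and \cite{ast} for manifolds with minimal boundary. Bray and Neves \cite{bray-neves} proved it for $\R P^3$, and their result was extended to connected sums in \cite{akutagawa-neves} and to some manifolds with boundary in \cite{yao}. Lens spaces and general spherical space forms are treated by Poincar\'e--Einstein fillings in the recent preprints \cite{mwyz} and \cite{loren}.

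Here we consider the same question for polyhedra. Let $\O\subset\R^3$ be a compact convex polyhedron and let $g$ be a Riemannian metric, smooth in a neighborhood of $\O$. We define $Q(\O,g)$ by \eqref{def:Q}, with the boundary integral taken over the faces. The dihedral angles of $g$ are conformal invariants, and they play the role that the fundamental group plays in the closed case. M. Gromov \cite{gromov} proposed to study scalar curvature through them. The Euclidean case is due to Li \cite{li}, Wang, Xie and Yu \cite{wxy}, Brendle \cite{brendle}, and Brendle and Wang \cite{brendle-wang}, under various hypotheses.

\begin{theorem}[\cite{brendle-wang}]\label{thm:dihedral}
Suppose that the Euclidean dihedral angles of $\O$ are at most $\pi/2$. If $R_g\geq0$, $H_g\geq 0$ on the faces, and the dihedral angles of $g$ do not exceed the Euclidean ones, then $g$ is flat.
\end{theorem}

There are versions of this theorem for polyhedra in the upper half-space model of hyperbolic space, with bounds on the mean curvature of umbilic faces \cite{li-hyp,chai-wang}. For a compact polyhedron with totally geodesic faces in $S^3$ or $\mathbb{H}^3$, however, the analogous statement is false, as one sees by scaling the metric. A comparison with those models has to involve their size, and the Yamabe constant turns out to be a suitable quantity.

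Let $\O$ be a tetrahedron with faces $F_0,\dots,F_3$. Let $\mathcal{T}$ be the set of all $\theta=(\theta_{ij})\in(0,\pi/2]^6$ such that the three angles at each vertex have sum greater than $\pi$. This last condition holds automatically if $\theta$ bounds the dihedral angles of some metric on $\O$ from above. Each $\theta\in\mathcal T$ is the set of angles of a compact tetrahedron $P_\theta$ in the simply connected space form of curvature $\k(\theta)\in\{1,0,-1\}$. Here $\k(\theta)$ is the sign of the determinant of the Gram matrix; see \cite{vinberg}. Set
$$
\sigma(\theta)=\sup\{Q(\O,g)\,;\ \text{the dihedral angle of $g$ is at most $\theta_{ij}$ along $F_i\cap F_j$}\}.
$$
Our first theorem computes this invariant.

\begin{theorem}\label{first:thm}
For every $\theta\in\mathcal T$,
$$
\sigma(\theta)=6\,\k(\theta)\Vol(P_\theta)^{2/3},
$$
and the supremum is attained by $P_\theta$.
\end{theorem}

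For example, let all six angles be equal and let them vary from $\pi/3$ to $\pi/2$. Then $\sigma(\theta)$ starts at $-6v^{2/3}$, where $v=1.0149\dots$ is the volume of the regular ideal tetrahedron, vanishes at $\arccos(1/3)$, and ends at $6(\pi^2/8)^{2/3}$. For only finitely many $\theta$ is $P_\theta$ the fundamental domain of a reflection group, so the results on closed manifolds do not apply in general.

In the spherical case $\sigma(\theta)$ lies strictly below the energy of every bubble, including those centered at a vertex. So we obtain the following existence result without any positive mass theorem.

\begin{corollary}\label{cor:yamabe}
Let $g$ be a metric on a tetrahedron $\O$ whose dihedral angles are constant along each edge and at most $\pi/2$. Then $Q(\O,g)$ is attained by a function $u$ which is smooth and positive away from the edges. The metric $u^4g$ has constant scalar curvature and minimal faces.
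\end{corollary}

We will deduce Theorem \ref{first:thm} from a statement about pyramids.

\begin{definition}\label{def:adm}
Let $P$ be a compact convex pyramid with $k\geq3$ lateral faces in the simply connected space form of curvature $\k\in\{1,0,-1\}$. We call $P$ \emph{admissible} if its dihedral angles along the base are less than $\pi/2$ and, in case $\k=1$, its lateral edges are shorter than $\pi/2$.

A \emph{Riemannian pyramid dominated by $P$} is a pair $(\O,g)$, where $\O\subset\R^3$ is a convex pyramid with $k$ lateral faces and, at every point of every edge, the dihedral angle of $g$ is at most the corresponding angle of $P$.
\end{definition}

\begin{theorem}\label{main:thm}
If $P$ is admissible and $(\O,g)$ is a Riemannian pyramid dominated by $P$, then
$$
Q(\O,g)\leq6\k\Vol(P)^{2/3}.
$$
\end{theorem}

For $\k=0$ this is the inequality part of the dihedral rigidity theorem for these pyramids, which is known. To our knowledge the cases $\k=\pm1$ are new. The case $\k=-1$ is a volume comparison.

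\begin{corollary}\label{cor:volume}
Let $P\subset\mathbb H^3$ be an admissible pyramid or a compact non-obtuse tetrahedron, and let $(\O,g)$ be dominated by $P$. If $R_g\geq-6$ in $\O$ and $H_g\geq0$ on the faces, then
$$
\Vol(\O,g)\geq\Vol(P).
$$
If equality holds, then $(\O,g)$ is isometric to a convex hyperbolic pyramid with the same dihedral angles as $P$. For tetrahedra it is therefore isometric to $P$.
\end{corollary}

The test functions in our proof do not concentrate. They have the form $u=|\nabla\rho|^{1/2}$, where $\rho$ imitates the distance to the base of $P$. A reparametrization of $\rho$ is $3$-harmonic, and the level sets of $\rho$ meet the lateral faces at the same angles as in $P$. Both conditions are conformally invariant. The Gauss--Bonnet theorem on the level sets then bounds the numerator of \eqref{def:Q} by
\begin{equation}\label{eq:tangent}
4\k\Vol(P)+2\k\int_\O u^6 .
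\end{equation}
As a function of $\int u^6$, this is the tangent line to $s\mapsto6\k\Vol(P)^{2/3}s^{1/3}$ at $s=\Vol(P)$. That suffices when $\k\le0$. When $\k=1$ we use a connected family of solutions to reach the point of tangency.

The use of level sets of $3$-harmonic functions goes back to Jezierski and Kijowski \cite{jk}. Our integral identity is a relative of those of Stern \cite{stern} and Bray and Stern \cite{bray-stern}; see also \cite{ammo}, and \cite{mazurowski-yao} for an application to $\sigma(\R P^3)$. Capillary boundary conditions were brought to polyhedra in \cite{gromov,li}, and the rounding of the edges follows ideas from \cite{gromov,brendle,brendle-wang}. The new difficulty is that in a curved model the contact angle changes from one level set to the next, which produces a boundary term quadratic in $\nabla\rho$. We show that, on all faces simultaneously, this term is a multiple of the flux of the $3$-Laplacian. The divergence theorem turns it into the volume term of \eqref{eq:tangent}.

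We do not know whether Theorem \ref{main:thm} holds for all convex polyhedra or in higher dimensions. We also do not characterize the case of equality when $\k=1$.

Section \ref{sec:prelim} contains the computations in the model and the rounding of the edges. The test functions are constructed and estimated in Section \ref{sec:test}. Section \ref{sec:conc} deals with concentration as the rounding is removed, and the results above are proved in Section \ref{sec:main}. The boundary value problem is solved in the Appendix.

\section{Preliminary results}\label{sec:prelim}

\begin{notation}
Until Section \ref{sec:main} we fix $P$ and $(\O,g)$ as in Theorem \ref{main:thm} and write $V=\Vol(P)$. The base is $F_0$, and the lateral faces $F_1,\dots,F_k$ are numbered cyclically. The angles of $P$ are $\theta_{0i}$ and $\theta_{i,i+1}$, and we set
$$
c_i=\cos\theta_{0i}\in(0,1),\qquad \ell_i=\pi-\theta_{i,i+1}\in(0,\pi).
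$$
The outward unit normal is $\nu$, and $\nabla^T$ is the gradient along the boundary. We write $R$ and $H$ for $R_g$ and $H_g$. Finally, $\sn\rho$ stands for $\sin\rho$, $\rho$ or $\sinh\rho$ according as $\k=1,0$ or $-1$, and $\cn=\sn'$.
\end{notation}

\subsection{The model pyramid}

Let $\mathcal C$ be a circle made of consecutive arcs of lengths $\ell_1,\dots,\ell_k$. On the $i$-th arc, parametrized by $s\in[0,\ell_i]$, define
\begin{equation}\label{def:c}
c(s)=\frac{c_i\sin(\ell_i-s)+c_{i+1}\sin s}{\sin\ell_i}.
\end{equation}
Then $c$ is positive and continuous on $\mathcal C$, and $c^2+c'^2$ is constant on each arc. For $X>0$ such that $X^2(c^2+c'^2)<1$ on $\mathcal C$, set
$$
m(s,X)=\frac{\sqrt{1-X^2(c^2+c'^2)}}{1-X^2c^2},\qquad
\Theta(X)=2\pi-\int_{\mathcal C}m(s,X)\,ds.
$$
Let $\rho_0$ be the distance from the apex of $P$ to the plane of its base.

\begin{lemma}\label{lemma:model}
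The number $\Theta(1/\cn\rho)$ is defined for $0\leq\rho\leq\rho_0$, vanishes at $\rho=\rho_0$, and is nonnegative if $\k=1$. Moreover,
$$
\int_0^{\rho_0}\Theta(1/\cn\rho)\,d\rho=2\k V .
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to the plane of the base. Along a unit speed segment from the base to the apex, $\sn\rho$ is a positive multiple of $\sn s$. These segments are shorter than $\pi/2$ if $\k=1$, so $\rho$ has positive derivative along all of them. Hence, for $0<\rho<\rho_0$, the level set $\Sigma_\rho\subset P$ is a disk with $k$ corners.

The function $\sn\rho$ has Hessian proportional to the metric. Its normal derivative is therefore constant on each totally geodesic face, and evaluating at the base gives
$$
\d_\nu\rho=Xc_i\quad\text{on }F_i,\qquad X=1/\cn\rho.
$$
At a point of $F_i\cap F_{i+1}$, let $N(s)$, $s\in[0,\ell_i]$, be the arc of unit vectors joining the two normals. The angle $\gamma(s)$ between $N(s)$ and $\nabla\rho$ satisfies $\cos\gamma=Xc(s)$. The component of $\nabla\rho$ orthogonal to the edge has squared length $X^2(c^2+c'^2)$, which is thus less than $1$. The projection of $N(s)$ to $T\Sigma_\rho$ turns with speed $\sqrt{1-\gamma'^2}/\sin\gamma=m(s,X)$. So the sum of the exterior angles of $\Sigma_\rho$ is $\int_{\mathcal C}m\,ds$.

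The surface $\Sigma_\rho$ is umbilic, with principal curvature $y=\cn'/\cn$ and Gauss curvature $\k/\cn^2$. Its sides have geodesic curvature $-y\cot\gamma$, where $\cos\gamma=\d_\nu\rho$. Its area $\mathcal A$ satisfies $\mathcal A'=2y\mathcal A-\int_{\d\Sigma_\rho}\cot\gamma$. By Gauss--Bonnet,
$$
\Theta(X)=\frac{\k\mathcal A}{\cn^2\rho}-y\int_{\d\Sigma_\rho}\cot\gamma=(y\mathcal A)'+2\k\mathcal A.
$$
The middle expression tends to $0$ as $\rho\to\rho_0$ and is nonnegative if $\k=1$. Integrating the last one and using $y(0)=\mathcal A(\rho_0)=0$ gives the formula.
\end{proof}

We need a small modification of the function $1/\cn$. If $\k\leq0$, let $y=\cn'/\cn$ on $[0,\rho_0]$. If $\k=1$, given a small $\delta>0$, let $y=-\tan\xi$ on $[0,\infty)$. Here $\xi\geq0$ is smooth, $\xi'\leq1$, $\xi(\rho)=\rho$ for $\rho\leq\rho_0$, and $\xi(\rho)=0$ for $\rho\geq\rho_0+\delta$. In all cases set $X(\rho)=(1-\delta)\exp(-\int_0^\rho y)$. Then
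\begin{equation}\label{eq:X}
X'=-yX,\qquad y(0)=0,\qquad y'+y^2\geq-\k,
\end{equation}
and
\begin{equation}\label{eq:Xlim}
X(\rho)\to1/\cn(\min\{\rho,\rho_0\})\quad\text{uniformly as }\delta\to0.
\end{equation}
For small $\delta$, the function $y$ is bounded, $X\geq X_{\min}>0$, and $X^2(c^2+c'^2)\leq\bar c^{\,2}<1$, uniformly in $\delta$. We extend $X$ smoothly to $\R$ with the same bounds.

\subsection{Rounding the lateral edges}

Choose affine coordinates in which the apex of $\O$ is the origin and $g$ is the Euclidean metric at that point. Write $\O=\{f_0\leq0,\dots,f_k\leq0\}$, where $f_i$ is affine and vanishes on $F_i$. Fix a smooth convex function $\Psi$ which vanishes exactly on $(-\infty,-1]$ and has $\Psi(0)=1$. For small $\l>0$, define the convex set
$$
\O_\l=\Big\{f_0\leq0,\ \sum_{i=1}^k\Psi(f_i/\l)\leq1\Big\}\subset\O.
$$
Fix a unit vector $v_1$ pointing from the apex into the interior of $\O$, and let $b(x)=|x|-\frac12x\cdot v_1$. For $0<\l\ll r\ll1$, set
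$$
D=\O_\l\cap\{b\geq r\}.
$$
This is the product of a disk and an interval. Its boundary consists of the bottom $B\subset F_0$, the top $T\subset\{b=r\}$, and a smooth lateral annulus $L$. We write $\Gamma=\d L$, and $d$ denotes the distance to $\Gamma$.

\begin{lemma}\label{lemma:round}
There are a constant $C$, independent of $r$ and $\l$, and a smooth map $\phi:L\to\mathcal C$ of degree one on $B\cap L$, such that $c\circ\phi$ is smooth and:

(i) $\nabla^T\phi=0$ on $L\cap\d\O$, and $H\geq|\nabla^T\phi|-C$ on $L\setminus\d\O$. The latter set has area at most $C\l$.

(ii) The interior angle $\vartheta$ of $(D,g)$ along $\Gamma$ is acute, and $\cos\vartheta\geq c\circ\phi-C\l$ on $B\cap L$.
\end{lemma}

\begin{proof}
The set $L\setminus\d\O$ consists of $k$ strips. On the $i$-th strip, $f_i$ and $f_{i+1}$ lie in $(-\l,0)$ and the other terms of the sum vanish. Let $\nu_j=\nabla f_j/|\nabla f_j|$ and let $\Lambda$ be the angle between $\nu_i$ and $\nu_{i+1}$. By hypothesis, $\Lambda\geq\ell_i-C\l$ on the strip. The normal of $L$ is
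$$
\nu=\frac{\sin(\Lambda-\psi)\,\nu_i+\sin\psi\,\nu_{i+1}}{\sin\Lambda}
$$
for a smooth function $\psi$ with values in $[0,\Lambda]$. Let $\phi$ take the value $\ell_i\psi/\Lambda$ in the $i$-th arc of $\mathcal C$, and extend it by constants to the rest of $L$. It is constant to infinite order at the sides of the strips, so $\phi$ and $c\circ\phi$ are smooth.

Since $\Psi$ is convex, the second fundamental form of a strip is the sum of a nonnegative form of size $O(1/\l)$ and a bounded form. Its norm is therefore at most $H+C$. As $\psi$ is the angle between $\nu$ and $\nu_i$, we get $|\nabla^T\psi|\leq H+C\leq C/\l$. Hence $|\nabla^T\phi|\leq(1+C\l)|\nabla^T\psi|+C\leq H+C$, which proves (i).

On $B\cap L$ we have $\cos\vartheta=-\langle\nu,\nu_0\rangle$, and $-\langle\nu_j,\nu_0\rangle\geq c_j-C\l$ for the indices $j$ involved. For $s\in[0,1]$, the function $\Lambda\mapsto\sin(s\Lambda)/\sin\Lambda$ is nondecreasing on $(0,\pi)$. Since $c_j>0$, comparison with \eqref{def:c} gives $\cos\vartheta\geq c\circ\phi-C\l>0$. On $T\cap L$, the sign of $\cos\vartheta$ is that of $\d_\nu b$. There, for the indices involved, $db(\nu_j)=-\frac12\nu_j(0)\cdot v_1+O(r+\l/r)>0$.
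\end{proof}

From now on we also write $c$ for the function $c\circ\phi$ on $L$.

\section{The test functions}\label{sec:test}

\subsection{A capillary problem for the $3$-Laplacian}

We regularize both the equation and the boundary condition where the gradient is small. Given $\e>0$, choose a smooth positive function $\alpha(w)$ which is constant for $w\leq\e/2$, equals $w$ for $w\geq\e$, and satisfies
$$
p(w):=w\alpha'(w)/\alpha(w)\in[0,1].
$$
In particular, $w\leq\alpha(w)\leq w+\e$. Given $\eta>0$, choose a smooth function $\zeta:[0,\infty)\to[0,1]$ which vanishes near $0$, equals $1$ on $[\e,\infty)$, and satisfies $|w\zeta'(w)|\leq\eta$.

\begin{convention}
The parameters $\delta,r,\l,\e,\eta$ are chosen in this order, each sufficiently small in terms of the previous ones. We write $o(1)$ for a quantity which tends to zero along a sequence of such choices with $\delta\to0$. Constants $C$ do not depend on the parameters. Constants $C_D$ may depend on $\delta,r,\l$, and constants $C_\e$ may also depend on $\e$, but not on $\eta$.
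\end{convention}

To a function $t$ on $D$ we associate functions $\rho$, $w$, $U$ and $u$ by
$$
t=\int_0^\rho X,\qquad w=|\nabla t|,\qquad U=u^2=|\nabla\rho|=w/X(\rho).
$$
For $a\geq0$ we consider the problem
\begin{equation}\label{eq:bvp}
\begin{cases}
\dv(\alpha(w)\nabla t)=0,&\text{in }D,\\
\d_\nu t=X(\rho)\,c\,\zeta(w)\,w,&\text{on }L,\\
t=0\ \text{ on }B,\qquad t=a\ \text{ on }T.
\end{cases}
\end{equation}
The next result is proved in the Appendix.

\begin{proposition}\label{prop:exist}
Given $a_*>0$, there is a compact connected set of pairs $(a,t)\in[0,a_*]\times C^1(D)$ solving \eqref{eq:bvp} which contains $(0,0)$ and a pair with $a=a_*$. Each $t$ is smooth on $D\setminus\Gamma$ and satisfies $0\leq t\leq a$ and $w\leq C_\e d^{\mu}$, where $\mu>0$ does not depend on $\eta$.
\end{proposition}

Points have zero capacity for the $3$-Laplacian. Nevertheless, the Dirichlet condition on $T$ survives as $r\to0$, because $c>0$.

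\begin{lemma}\label{lemma:apex}
There is $\beta>0$ such that the solutions of Proposition \ref{prop:exist} satisfy
\begin{equation}\label{eq:apex}
\int_{D\cap\{b\leq2r\}}w^3\leq Ca_*^3r^{3\beta},\qquad
\int_{\d D\cap\{b\leq2r\}}w^2\leq Ca_*^2r^{2\beta}.
\end{equation}
If $a=a_*$, then $\int_DU^3\geq a_*^3/C$. Here $C$ does not depend on $a_*$.
\end{lemma}

\begin{proof}
Choose a unit vector $v_2$ with $x\cdot v_2>0$ on $\O\setminus\{0\}$. Set $f=\log|x|+s\,x\cdot v_2/|x|$ and $W=e^{\beta f}$. The operator $\mathcal Nf=\Delta f+\nabla^2f(\nabla f,\nabla f)/|\nabla f|^2$ satisfies
$$
|x|^2\mathcal Nf=-2s\,\frac{x\cdot v_2}{|x|}+O(s^2+|x|),\qquad
\mathcal NW=\beta W(\mathcal Nf+2\beta|\nabla f|^2).
$$
On $L$ we have $|\d_\nu W|\leq C(s+|x|+\l/r)|\nabla W|$. Let $c_0=X_{\min}\min c$. Fix $s$, and then $\beta$ and $r_1$, so small that $\mathcal NW<0$ and $|\d_\nu W|\leq\frac12c_0|\nabla W|$ for $|x|\leq r_1$.

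Let $\tilde W$ be the multiple of $W$ whose minimum on $\O\cap\{|x|=r_1\}$ is $a_*$. For small $\e$, both $|\nabla\tilde W|$ and, on $L$, $|\nabla^T\tilde W|$ exceed $\e$. Suppose that $a-t-\tilde W$ has a positive maximum on $D\cap\{|x|\leq r_1\}$. It is attained in the interior or on $L$, and $w>\e$ at that point. The first case contradicts $\mathcal N(a-t)=0>\mathcal N\tilde W$. In the second case,
$$
0\geq\d_\nu(a-t)+c_0w\geq\d_\nu\tilde W+c_0|\nabla\tilde W|>0,
$$
because the tangential gradients agree and $c_0<1$. Therefore
\begin{equation}\label{eq:holder}
0\leq a-t\leq Ca_*|x|^\beta\quad\text{in }D.
\end{equation}
If $a=a_*$, it follows that $t\geq a_*/2$ on a fixed ball in the interior of $\O$. Integrating along segments from that ball to the base gives the lower bound for $\int U^3$.

Note that $\d_\nu t\geq0$ on $L\cup T$. Let $\chi$ be a cutoff function supported in $\{b\leq4r\}$ with $|\nabla\chi|\leq C/r$. Testing the equation with $(a-t)\chi^3$ and with $\chi$, we obtain
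$$
\int_D\chi^3\alpha w^2\leq3\int_D\chi^2(a-t)\alpha w|\nabla\chi|,\qquad
\int_{L\cup T}\chi\alpha\,\d_\nu t\leq\int_D\alpha w|\nabla\chi|.
$$
The first inequality, \eqref{eq:holder} and Young's inequality give $\int_{\{b\leq3r\}}w^3\leq Ca_*^3r^{3\beta}+C\e^3$. In the second we take $\chi$ supported in $\{b\leq 3r\}$, and use that $\d_\nu t\geq c_0w$ wherever $w\geq\e$. This proves \eqref{eq:apex}.
\end{proof}

We now select one solution. If $\k\leq0$, we take $a=a_*=\int_0^{\rho_0}X$. If $\k=1$, we fix $a_*$, independently of the parameters, so large that $\int U^3>V$ when $a=a_*$. By connectedness there is then a solution with $\int U^3=V$, and we take that one. Thus
\begin{equation}\label{eq:vol}
\int_DU^3\geq1/C\ \text{ in all cases},\qquad\int_DU^3=V\ \text{ if }\k=1.
\end{equation}
Let $\rho_1$ be the value of $\rho$ on $T$. It is bounded, and it equals $\rho_0$ if $\k\leq0$. By Lemma \ref{lemma:model} and \eqref{eq:Xlim},
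\begin{equation}\label{eq:Theta}
\int_0^{\rho_1}\Theta(X(\rho))\,d\rho\leq2\k V+o(1).
\end{equation}

\begin{lemma}\label{lemma:top}
For almost every $s\in(0,\rho_1)$, the set $\Sigma_s=\{\rho=s\}$ is a smooth compact surface transverse to $L$, and
$$
2\pi\chi(\Sigma_s)-\int_{\d\Sigma_s}m(\phi,X(s))\,|d\phi|\leq\Theta(X(s)).
$$
\end{lemma}

\begin{proof}
The boundary condition gives $|\d_\nu\rho|\leq\bar c\,|\nabla\rho|$ on $L$, so the first assertion follows from Sard's theorem. It also shows that $\nabla t=0$ at any critical point of $t|_L$. By the strong maximum principle and Hopf's lemma, every component of $\{\rho<s\}$ meets $B$ and every component of $\{\rho>s\}$ meets $T$. Both sets are therefore connected. Since $D$ is simply connected, $\Sigma_s$ is connected. Its boundary separates the two ends of $L$. Hence $\chi(\Sigma_s)\leq1$, and $\phi$ has degree $\pm1$ on some component of $\d\Sigma_s$. The integral over that component is at least $\int_{\mathcal C}m\,ds$.
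\end{proof}

\subsection{Two pointwise identities}

On the set $\{U>0\}$, let $n=\nabla\rho/U$ and $q=\d_n\log U$. Let $A$ be the second fundamental form of the level sets, $h=\dv n$ its trace and $\mathring A$ its trace-free part. Let $K$ be their Gauss curvature and $\nabla^\Sigma$ the gradient along them. With $y=y(\rho)$, define
$$
\mathcal D=h+2(q-yU),\qquad Z=2\nabla^\Sigma U-2hUn+2yU^2n.
$$
Since $\d_n\log w=q-yU$, the equation in \eqref{eq:bvp} reads
\begin{equation}\label{eq:h}
h=-(1+p)(q-yU),\qquad\text{so that}\qquad\mathcal D=(1-p)(q-yU).
\end{equation}
In particular, $\mathcal D=0$ where $w\geq\e$, and $Z=2\nabla U$ where $w\leq\e/2$.

\begin{lemma}\label{lemma:int}
On $\{U>0\}$ we have
$$
8|\nabla u|^2+RU+U|\mathring A|^2-\tfrac12U\mathcal D^2=2KU-2(y'+y^2)U^3+\dv Z.
$$
\end{lemma}

\begin{proof}
We have $\nabla_nn=\nabla^\Sigma\log U$ and, by the Gauss equation,
$$
2\dv(\nabla_nn-hn)=2\Ric(n,n)+2|A|^2-2h^2=R-2K+|\mathring A|^2-\tfrac12h^2.
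$$
Since $8|\nabla u|^2=2|\nabla^\Sigma U|^2/U+2Uq^2$, this gives
$$
\dv(2\nabla^\Sigma U-2hUn)=8|\nabla u|^2+U(R-2K+|\mathring A|^2)-\tfrac12U(h+2q)^2.
$$
It remains to add $\dv(2yU^2n)=2yU^2(h+2q)+2y'U^3$ and complete the square.
\end{proof}

On $L\cap\{U>0\}$, write $\nu=\cos\gamma\,n+\sin\gamma\,\bar\nu$, where $\bar\nu$ is the outward conormal of the level set. Let $\tau$ be a unit tangent to the level curve and let $k_g=\langle\nabla_\tau\bar\nu,\tau\rangle$ be its geodesic curvature in the level set. With $e=\sin\gamma\,n-\cos\gamma\,\bar\nu$, we have
$$
\nabla^T\rho=U\sin\gamma\,e,\qquad\cos\gamma=X(\rho)\,c\,\zeta(w).
$$

\begin{lemma}\label{lemma:bdry}
Where $U>0$, the quantity $\langle Z,\nu\rangle+2HU$ vanishes on $B$ and equals $2yU^2$ on $T$. On $L$,
\begin{equation}\label{eq:bdry}
\langle Z,\nu\rangle+2HU=2k_g|\nabla^T\rho|+\frac{2UX}{\sin\gamma}\big(\zeta\,\d_ec+c\,\zeta'(w)\,\d_ew\big).
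\end{equation}
\end{lemma}

\begin{proof}
On $B\cup T$ we have $\nu=\pm n$ and $H=\pm h$, and $y=0$ on $B$. On $L$,
\begin{align*}
\langle\nabla_\tau\nu,\tau\rangle&=k_g\sin\gamma+A(\tau,\tau)\cos\gamma,\\
\langle\nabla_e\nu,e\rangle&=-\d_e\gamma-\langle\nabla_en,\bar\nu\rangle
=-\d_e\gamma-\sin\gamma\,\d_{\bar\nu}\log U+A(\bar\nu,\bar\nu)\cos\gamma.
\end{align*}
The sum of these two lines is $H$. Therefore
$$
\langle Z,\nu\rangle+2HU=2U\big(k_g\sin\gamma-\d_e\gamma+yU\cos\gamma\big).
$$
Differentiating $\cos\gamma=Xc\zeta$ and using $X'=-yX$ gives
$$
-\d_e\gamma=-yU\cos\gamma+\frac{X}{\sin\gamma}\,\d_e(c\zeta).
$$
The two terms $yU\cos\gamma$ cancel, and \eqref{eq:bdry} follows.
\end{proof}

\subsection{The energy estimate}

Set $\bar u=\max\{u,\sqrt{\e/X_{\min}}\}$. This function is Lipschitz on $D$ and constant on $\{w\leq\e\}$.

\begin{proposition}\label{prop:energy}
We have
$$
(8-o(1))\int_D|\nabla\bar u|^2+\int_DR\bar u^2+2\int_{\d D}H\bar u^2-2\int_L|\nabla^T\phi|\,\bar u^2
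\leq4\k V+2\k\int_DU^3+o(1).
$$
\end{proposition}

\begin{proof}
Integrals of quantities defined only on $\{U>0\}$ are taken over that set. Let
$$
J=\int_D\big(|\nabla u|^2+U|\mathring A|^2\big),\qquad
G=\int_D\big(8|\nabla u|^2+U|\mathring A|^2-\tfrac12U\mathcal D^2\big).
$$
By \eqref{eq:h},
\begin{equation}\label{eq:hess}
|\nabla^2\rho|^2/U\leq C\big(|\nabla u|^2+U|\mathring A|^2+U^3\big).
\end{equation}

\emph{Step 1: integration.} Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and set $\chi_s=\chi(U/s)$. By Proposition \ref{prop:exist}, the support of $\chi_s$ avoids $\Gamma$. For small $s$ we have $Z=2\nabla U$ on the support of $\nabla\chi_s$, so
\begin{equation}\label{eq:div}
\int_D\chi_s\dv Z\leq\int_{\d D}\chi_s\langle Z,\nu\rangle.
\end{equation}
For the fixed solution $t$, all the boundary terms in Lemma \ref{lemma:bdry} are bounded. Indeed, where $w$ is small enough we have $\zeta=0$ and $k_g=\langle\nabla_\tau\nu,\tau\rangle$, and the rest of $L$ lies in a compact set on which everything is smooth.

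By the Gauss equation, $2K-\frac12h^2+|\mathring A|^2$ is bounded. On $\{w\leq\e/2\}$ we have $h^2=\mathcal D^2=(q-yU)^2$. Since $Uq^2\leq4|\nabla u|^2$, Lemma \ref{lemma:int} gives
$$
\dv Z\geq2|\nabla u|^2+U|\mathring A|^2-C\quad\text{on }\{0<w\leq\e/2\}.
$$
On the compact set $\{w\geq\e/2\}$ all terms are bounded. So \eqref{eq:div} shows that $J<\infty$. By \eqref{eq:hess}, every term in Lemma \ref{lemma:int} is integrable, and we may let $s\to0$. Using the coarea formula, the Gauss--Bonnet theorem and \eqref{eq:X}, we obtain
\begin{align}\label{eq:step1}
G+\int_DRU+2\int_{\d D}HU\leq\ &4\pi\int_0^{\rho_1}\chi(\Sigma_s)\,ds+2\k\int_DU^3+2\int_TyU^2\\
&+\int_L\frac{2UX\zeta}{\sin\gamma}\,\d_ec+I,\notag
\end{align}
where $\chi(\Sigma_s)$ is the Euler characteristic and
$$
I=\int_L\Phi\,\langle\nabla^Tw,\nabla^T\rho\rangle,\qquad
\Phi(x,\rho,w)=\frac{2Xc\,\zeta'(w)}{1-X^2c^2\zeta^2}.
$$

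\emph{Step 2: the term $I$.} Extend $c$ smoothly to $D$, keeping its bounds. Choose a bounded vector field $Y$ on $D\setminus\Gamma$ which equals $\nu$ on $L$, vanishes on $B\cup T$, and satisfies $|\nabla Y|\leq C_D/d$. Let $\omega=*(d\rho\wedge Y^\flat)$. The $2$-form $\Phi\,dw\wedge\omega$ is smooth and vanishes near $\Gamma$, and its integral over $\d D$ is $\pm I$. Its exterior derivative contains no derivative of $\Phi$ with respect to $w$, because $dw\wedge dw=0$. The function $\Phi$ and its derivatives in $x$ and $\rho$ are bounded by $C_D\eta/w$. By Stokes' theorem and \eqref{eq:hess},
$$
|I|\leq C_D\eta\int_{\{w\leq\e\}}|\nabla w|\Big(\frac{|\nabla^2\rho|}{w}+\frac1d\Big)
\leq C_D\eta\Big(J+1+\int_D\frac w{d^2}\Big)\leq C_\e\eta\,(J+1).
$$
In the last step we used $w\leq C_\e d^\mu$.

\emph{Step 3: the rounded edges.} Where $w\geq\e$ we have $\zeta=1$ and $\d_ec=c'(\phi)\,\d_e\phi$. The Cauchy--Schwarz inequality gives
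$$
U\Big(|\nabla^T\phi|-\frac{Xc'}{\sin\gamma}\,\d_e\phi\Big)
\geq U\sqrt{1-\frac{X^2c'^2}{\sin^2\gamma}}\;|\d_\tau\phi|
=|\nabla^T\rho|\,m(\phi,X)\,|\d_\tau\phi|.
$$
Where $w<\e$, all the corresponding terms are bounded by $C_D\e$. By the coarea formula on $L$ and Lemma \ref{lemma:top},
$$
4\pi\int_0^{\rho_1}\chi(\Sigma_s)\,ds+\int_L\frac{2UX\zeta}{\sin\gamma}\,\d_ec
\leq2\int_L|\nabla^T\phi|\,U+2\int_0^{\rho_1}\Theta(X(s))\,ds+C_D\e.
$$

\emph{Step 4: conclusion.} Recall that $\mathcal D=0$ where $w\geq\e$. Elsewhere, $\frac12U\mathcal D^2\leq4|\nabla u|^2+C\e^3$. Hence $G+C\e^3$ bounds both $J$ and $8\int|\nabla\bar u|^2$ from above, and Step 2 gives
$$
G-I\geq(8-o(1))\int_D|\nabla\bar u|^2-o(1).
$$
We insert this and Step 3 in \eqref{eq:step1}. The result follows from \eqref{eq:apex}, \eqref{eq:Theta} and $|\bar u^2-U|\leq C\e$.
\end{proof}

For $v\in H^1(\O_\l)$, define
$$
E_\l(v)=\int_{\O_\l}(8|\nabla v|^2+Rv^2)+2\int_{\d\O_\l\cap\d\O}Hv^2.
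$$

\begin{corollary}\label{cor:test}
There are $\l_j\to0$ and $v_j\in H^1(\O_{\l_j})$, with bounded norms, such that $\int v_j^6\to V_\infty>0$ and
$$
\limsup_{j\to\infty}E_{\l_j}(v_j)\leq4\k V+2\k V_\infty.
$$
If $\k=1$, then $V_\infty=V$.
\end{corollary}

\begin{proof}
Let $v=\chi(b/r)\bar u$, with the cutoff function $\chi$ of Step 1, and extend $v$ by zero to $\O_\l$. By \eqref{eq:apex} and H\"older's inequality,
$$
\int_{D\cap\{b\leq2r\}}\big(\bar u^6+r^{-2}\bar u^2\big)+r^{-1}\int_{\d D\cap\{b\leq2r\}}\bar u^2=o(1).
$$
Since $|H|\leq C/r$ on $T$, Proposition \ref{prop:energy} and Lemma \ref{lemma:round}(i) give $\int v^6=\int U^3+o(1)$ and
$$
E_\l(v)\leq4\k V+2\k\int_{\O_\l}v^6+C\int_{L\setminus\d\O}v^2+o(1)\big(1+\|v\|_{H^1}^2\big).
$$
The domains $\O_\l$ are uniformly Lipschitz. So the trace embedding $H^1\subset L^4(\d\O_\l)$ is uniform, and the integral over $L\setminus\d\O$ is at most $C\l^{1/2}\|v\|_{H^1}^2$. For the same reason, $E_\l(v)\geq\|v\|_{H^1}^2-C\|v\|_{L^6}^2$.

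If $\k=-1$, these inequalities bound $\|v\|_{L^6}$. If $\k=1$, it is bounded by \eqref{eq:vol}. If $\k=0$, we divide $v$ by its $L^6$ norm, which is bounded below by \eqref{eq:vol}. In all cases $\|v\|_{H^1}$ is then bounded, and we pass to a subsequence.
\end{proof}

\section{Concentration analysis}\label{sec:conc}

The functions $v_j$ might concentrate on the rounded edges. The next proposition shows that this cannot lower the Yamabe quotient.

For $x\in\O$, let $\omega_x\in(0,1]$ be the solid angle of the tangent cone of $\O$ at $x$, measured with $g(x)$ and divided by $4\pi$. Set
$$
S(g)=\inf_{x\in\O}6(2\pi^2\omega_x)^{2/3}>0.
$$
Testing \eqref{def:Q} with standard bubbles centered at $x$ shows that $Q(\O,g)\leq S(g)$.

\begin{proposition}\label{prop:lsc}
If $\l_j\to0$ and $v_j\in H^1(\O_{\l_j})$ have bounded norms, then
$$
\liminf_{j\to\infty}\big(E_{\l_j}(v_j)-Q(\O,g)\|v_j\|_{L^6(\O_{\l_j})}^2\big)\geq0.
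$$
Moreover, if $Q(\O,g)<S(g)$, then $Q(\O,g)$ is attained.
\end{proposition}

\begin{proof}
We use the sharp Sobolev inequality on convex sets. Suppose that a closed convex set $\mathcal K\subset\R^3$ contains a translate of a cone of solid angle $4\pi\omega$. Then
\begin{equation}\label{eq:sob}
8\int_{\mathcal K}|\nabla f|^2\geq6(2\pi^2\omega)^{2/3}\|f\|_{L^6(\mathcal K)}^2
\end{equation}
for all compactly supported $f\in H^1(\mathcal K)$. This follows by symmetrization from the sharp isoperimetric inequality for $\mathrm{CD}(0,3)$ spaces with asymptotic volume ratio at least $\omega$; see \cite{balogh-kristaly}.

Extend $v_j$ to a bounded sequence in $H^1(\R^3)$. After passing to a subsequence, it converges weakly to some $v$. Set $z_j=v_j-v$. Each $x\in\O$ has a neighborhood in which $\O_\l$ coincides, for small $\l$, with the convex set defined in the same way using only those $f_i$ which vanish at $x$. That set contains a translate of the tangent cone at $x$. Take a finite partition of unity $\sum\chi_i^2=1$ with small supports, and apply \eqref{eq:sob} to $\chi_iz_j$ with the coefficients of $g$ frozen. Since $z_j\to0$ in $L^2$, we obtain
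$$
8\int_{\O_{\l_j}}|\nabla z_j|^2\geq S(g)\|z_j\|^2_{L^6(\O_{\l_j})}-o(1).
$$
We may assume that $\int_{\O_{\l_j}}z_j^6\to M_2$. Let $M_1=\int_\O v^6$. By the Brezis--Lieb lemma, $\int_{\O_{\l_j}}v_j^6\to M_1+M_2$. The terms containing $R$ and $H$ converge by compactness. Therefore
$$
\liminf E_{\l_j}(v_j)\geq Q(\O,g)M_1^{1/3}+S(g)M_2^{1/3}\geq Q(\O,g)(M_1+M_2)^{1/3}.
$$
The same argument applies to a minimizing sequence on $\O$ itself. If $Q(\O,g)<S(g)$, the last inequality is strict unless $M_2=0$. So $M_2=0$ and $v$ is a minimizer.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Corollary \ref{cor:test} and Proposition \ref{prop:lsc} give
$$
Q(\O,g)\,V_\infty^{1/3}\leq4\k V+2\k V_\infty,\qquad V_\infty>0.
$$
This is the assertion if $\k=0$, and also if $\k=1$, because then $V_\infty=V$. If $\k=-1$, we use the inequality $4V+2V_\infty\geq6V^{2/3}V_\infty^{1/3}$.
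\end{proof}

\begin{proof}[Proof of Theorem \ref{first:thm}]
In a projective chart, $P_\theta$ is a Euclidean tetrahedron with a smooth metric. The function $u=1$ has quotient $6\k\Vol(P_\theta)^{2/3}$. It is a minimizer by H\"older's inequality if $\k\leq0$. If $\k=1$, then $P_\theta$ is a $\mathrm{CD}(2,3)$ space, and $u=1$ is a minimizer by the sharp Sobolev inequality $\|u\|_6^2\leq\|u\|_2^2+\frac43\|\nabla u\|_2^2$ for the normalized measure \cite{cavalletti-mondino}. It remains to prove the upper bound.

Suppose first that all $\theta_{ij}<\pi/2$. If $\k=1$, the Gram matrix is positive definite with negative off-diagonal entries. Its inverse then has positive entries, which means that all edges are shorter than $\pi/2$. So $P_\theta$ is admissible for every $\k$, and Theorem \ref{main:thm} applies.

In general, let $g$ have angles at most $\theta$. There is a smooth symmetric contravariant $2$-tensor $\Xi$ such that, along each edge $F_i\cap F_j$,
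$$
\Xi(df_i,df_i)=\Xi(df_j,df_j)=0,\qquad \Xi(df_i,df_j)<0.
$$
Indeed, such tensors exist locally, because any three of the $df_i$ are independent, and the conditions are convex. For small $s>0$, the metric $g_s=(g^{-1}+s\Xi)^{-1}$ has strictly smaller angles than $g$. Its angles are thus bounded by some $\theta^s\in\mathcal T$ with entries less than $\pi/2$ and $\theta^s\to\theta$. Now let $s\to0$. The constant $Q$ is continuous in the $C^2$ topology, and $\k(\theta)\Vol(P_\theta)^{2/3}$, which is zero in the Euclidean case, is continuous on $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:yamabe}]
Let $\theta\in\mathcal T$ be the angles of $g$. If $\k(\theta)\leq0$, then $Q(\O,g)\leq0<S(g)$. Suppose that $\k(\theta)=1$. The infimum defining $S(g)$ is attained at a vertex $x$. The number $2\pi^2\omega_x$ is the volume of the intersection of three of the four hemispheres defining $P_\theta$, so it exceeds $\Vol(P_\theta)$. Thus $Q(\O,g)<S(g)$ again, and Proposition \ref{prop:lsc} gives a nonnegative minimizer. It is smooth away from the edges by \cite{cherrier}, and positive there by the maximum principle.
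\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:volume}]
Denote the quotient in \eqref{def:Q} by $\mathcal Q_g(u)$. If $\|u\|_{L^6}=1$, H\"older's inequality gives
\begin{equation}\label{eq:neg}
\mathcal Q_g(u)\geq-6\Vol(\O,g)^{2/3}+\int_\O\big(8|\nabla u|^2+(R+6)u^2\big)+2\int_{\d\O}Hu^2.
\end{equation}
Since $Q(\O,g)\leq-6\Vol(P)^{2/3}$, the volume inequality follows.

Suppose that equality holds. By \eqref{eq:neg}, nonnegative normalized minimizing sequences converge in $H^1$ to a constant, $R=-6$, and $H=0$. Let $g_s=g+s\dot g$ be a variation which is dominated by $P$ for all small $|s|$, so that $Q(\O,g_s)\leq Q(\O,g)$. Choose normalized $u_s\geq0$ with $\mathcal Q_{g_s}(u_s)\leq Q(\O,g_s)+s^2$. Then $u_s$ tends to a constant in $H^1$, and
$$
s^2\geq\mathcal Q_{g_s}(u_s)-\mathcal Q_g(u_s)=s\,\frac{d}{ds}\Big|_{s=0}\mathcal Q_{g_s}(1)+o(s).
$$
So this derivative vanishes. Up to a positive factor, it equals
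$$
-\int_\O\langle\Ric+2g,\dot g\rangle-\int_{\d\O}\langle\mathrm{II},\dot g\rangle+2\int_{\text{edges}}\dot\theta,
$$
where $\mathrm{II}$ is the second fundamental form of the faces and $\dot\theta$ is the variation of the dihedral angle. Variations which vanish near the edges show that $g$ is hyperbolic with totally geodesic faces. Being simply connected and locally convex, $(\O,g)$ develops isometrically onto a convex pyramid in $\mathbb H^3$. If one of its angles were smaller than that of $P$, every variation supported near an interior point of that edge would be allowed. One with $\int\dot\theta\neq0$ gives a contradiction.
\end{proof}

\begin{appendices}
\section{Construction of the capillary potential}

In this section we prove Proposition \ref{prop:exist}. The equation in \eqref{eq:bvp} is
\begin{equation}\label{eq:nondiv}
a^{ij}(x,\nabla t)\nabla_i\nabla_jt=0,\qquad a^{ij}=g^{ij}+p(w)\,n^in^j.
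\end{equation}
Its coefficients are smooth, with eigenvalues in $[1,2]$. The boundary condition has the form $\mathcal G(x,t,\nabla t)=0$ with $\mathcal G$ smooth. Denote the gradient variable by $\xi$. For small $\eta$,
\begin{equation}\label{eq:structure}
\begin{gathered}
(1+|\xi|)|a^{ij}_\xi|+|a^{ij}_x|\leq C_\e,\qquad \langle\mathcal G_\xi,\nu\rangle\geq1-\bar c\,(1+\eta)\geq 1/C,\\
(1+|\xi|)|\mathcal G_\xi|+|\mathcal G|+|\mathcal G_t|+|\mathcal G_x|\leq C_\e(1+|\xi|).
\end{gathered}
\end{equation}
These are the natural structure conditions of Lieberman and Trudinger \cite{lt}; see also \cite{lieberman}. Under them, a bounded smooth solution satisfies a local gradient bound, in the interior and up to a smooth portion of the boundary. That bound depends only on $\sup|t|$, the geometry and the constants in \eqref{eq:structure}. Local $C^{1,\alpha}$ estimates, and then estimates of all orders, hold with constants depending also on the higher derivatives of the data. The corresponding estimates for Dirichlet conditions are in \cite{gt}.

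\medskip\noindent
\emph{Step 1: smooth domains.} Let $D_j\subset D$ be a smooth domain obtained by rounding $\Gamma$ within distance $1/j$. Let $\chi_j:\d D_j\to[0,1]$ be smooth, equal to $1$ on $\d D_j\setminus L$, and supported within distance $2/j$ of $B\cup T$. Extend $c$ smoothly to $D$, keeping its bounds. For a large constant $K_j$, consider \eqref{eq:nondiv} in $D_j$ with the boundary condition
\begin{equation}\label{eq:robin}
\d_\nu t=Xc\,\zeta(w)\,w+K_j\chi_j(t_0-t),
\end{equation}
where $t_0=0$ near $B$ and $t_0=a$ near $T$.

The maximum principle gives $0\leq t\leq a$. So, for fixed $j$, the solutions with $a\in[0,a_*]$ are bounded in every $C^l$ norm. For $a=0$ the only solution is $t=0$, and the linearization there is an invertible Robin problem. The degree for oblique problems constructed in \cite{lln} is therefore $\pm1$. The Leray--Schauder continuation argument yields a compact connected set $\mathcal S_j$ of pairs $(a,t)$ which contains $(0,0)$ and reaches $a=a_*$.

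\medskip\noindent
\emph{Step 2: passing to the limit.} Near a component of $\Gamma$, let $z$ be the distance to the adjacent face $B$ or $T$. Let $x$ be the distance, within that face, from the foot point to $\Gamma$. By Lemma \ref{lemma:round}(ii), $D$ is given near $\Gamma$ by $0\leq z\leq x\tan\vartheta+O(x^2)$, and $x$ is comparable to $d$. Let $v=t$ near $B$ and $v=a-t$ near $T$. Consider
$$
W_0=x^{\mu_0}\big(2-e^{-Nz/x}\big).
$$
Choose $N$ large, and then $\mu_0>0$ and $x_0$ small. Then $a^{ij}\nabla_i\nabla_jW_0<0$ on $\{0<x\leq x_0\}$, for all coefficients with eigenvalues in $[1,2]$. Also $\d_\nu W_0>\bar c\,|\nabla W_0|$ on $L$, because the direction of $\nabla W_0$ is close to that of $\nabla(z/x)$, which is close to $\nu$. Multiply $W_0$ by a constant so that $W_0\geq a_*$ on $\{x=x_0\}$.

A positive maximum of $v-W_0$ on $D_j\cap\{x\leq x_0\}$ cannot be attained in the interior. At a maximum point on $\d D_j$, condition \eqref{eq:robin} gives
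$$
-K_j\chi_jv\geq\d_\nu v-\bar c\,|\nabla v|\geq\d_\nu W_0-\bar c\,|\nabla W_0|.
$$
This is impossible on $L$, and elsewhere it gives $v\leq2|\nabla W_0|/K_j$. If $K_j\to\infty$ fast enough, we conclude that $v\leq W_0+1/j$. The same argument applies to the usual exterior sphere barriers at the points of $(B\cup T)\setminus\Gamma$.

By the local estimates, a subsequence of $\mathcal S_j$ converges in the Hausdorff sense, for the topology of locally uniform convergence in the interior of $D$. The limit $\mathcal S$ is compact and connected, contains $(0,0)$, and reaches $a=a_*$. By the barriers, its elements are continuous on $D$, take the Dirichlet values, and are locally Lipschitz up to $(B\cup T)\setminus\Gamma$. Hence they are smooth on $D\setminus\Gamma$ and solve \eqref{eq:bvp}. Moreover, $v\leq W_0$.

\medskip\noindent
\emph{Step 3: the gradient vanishes on $\Gamma$.} Recall that $X(0)=1-\delta$ and $\l\ll\delta$. By Step 2 and Lemma \ref{lemma:round}(ii), there is $\delta'>0$ such that
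$$
\d_\nu v\leq(\cos\vartheta-\delta')|\nabla v|\quad\text{on $L$ near $B$}.
$$
The same holds near $T$, where $\d_\nu v\leq0<\cos\vartheta$. For $0<\mu\ll s^2\ll1$, set
$$
W_1=x^\mu\big(z+sx-s^2z^2/x\big).
$$
This function is comparable to $x^{1+\mu}$, and $\nabla W_1=x^\mu(\nabla z+O(s))$. Since $\d_\nu z=\cos\vartheta+O(x)$, we have $\d_\nu W_1>(\cos\vartheta-\delta')|\nabla W_1|$ on $L$ near $\Gamma$. The function $z^2/x$ is convex in $(x,z)$, with Laplacian at least $2/x$. Hence, for small $x$,
$$
a^{ij}\nabla_i\nabla_jW_1\leq x^{\mu-1}\big(-s^2+C_D\mu+C_Dx\big)<0.
$$
The comparison argument of Step 2 gives $v\leq C_Dd^{1+\mu}$.

Finally, take a point at distance $d$ from $\Gamma$ and a ball around it whose radius is a small multiple of $d$. Rescale this ball to unit size and divide $v$ by $d^{1+\mu}$. The resulting function is bounded, and the rescaled problem satisfies \eqref{eq:structure} uniformly in $d$ and $\eta$. The gradient estimate gives $w\leq C_\e d^\mu$. Together with the local estimates, this shows that $\mathcal S$ is compact in $[0,a_*]\times C^1(D)$. So it is also connected in that topology. This proves Proposition \ref{prop:exist}. \qed
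\end{appendices}

\begin{thebibliography}{99}

\bibitem{ast} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, J. Amer. Math. Soc. 20 (2007).

\bibitem{ammo} V. Agostiniani, C. Mantegazza, L. Mazzieri and F. Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, preprint (2022).

\bibitem{ail} K. Akutagawa, M. Ishida and C. LeBrun, \emph{Perelman's invariant, Ricci flow, and the Yamabe invariants of smooth manifolds}, Arch. Math. 88 (2007).

\bibitem{akutagawa-neves} K. Akutagawa and A. Neves, \emph{3-manifolds with Yamabe invariant greater than that of $\R P^3$}, J. Differential Geom. 75 (2007).

\bibitem{almaraz-sun} S. Almaraz and L. Sun, \emph{Convergence of the Yamabe flow on manifolds with minimal boundary}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

\bibitem{balogh-kristaly} Z. Balogh and A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. 385 (2023).

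\bibitem{bray-neves} H. Bray and A. Neves, \emph{Classification of prime 3-manifolds with $\sigma$-invariant greater than $\R P^3$}, Ann. of Math. 159 (2004).

\bibitem{bray-stern} H. Bray and D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, preprint (2019).

\bibitem{brendle} S. Brendle, \emph{Scalar curvature rigidity of convex polytopes}, Invent. Math. 235 (2024).

\bibitem{brendle-wang} S. Brendle and Y. Wang, \emph{On Gromov's rigidity theorem for polytopes with acute angles}, preprint (2023).

\bibitem{cavalletti-mondino} F. Cavalletti and A. Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. 21 (2017).

\bibitem{chai-wang} X. Chai and G. Wang, \emph{Dihedral rigidity in hyperbolic 3-space}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{cherrier} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984).

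\bibitem{escobar} J. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. 35 (1992).

\bibitem{gt} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{gromov} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).

\bibitem{jk} J. Jezierski and J. Kijowski, \emph{Positivity of total energy in general relativity}, Phys. Rev. D 36 (1987).

\bibitem{li} C. Li, \emph{A polyhedron comparison theorem for 3-manifolds with positive scalar curvature}, Invent. Math. 219 (2020).

\bibitem{li-hyp} C. Li, \emph{Dihedral rigidity of parabolic polyhedrons in hyperbolic spaces}, SIGMA 16 (2020).

\bibitem{lln} Y. Y. Li, J. Liu and L. Nguyen, \emph{A degree theory for second order nonlinear elliptic operators with nonlinear oblique boundary conditions}, J. Fixed Point Theory Appl. 19 (2017).

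\bibitem{lieberman} G. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem{lt} G. Lieberman and N. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem{loren} J. Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

\bibitem{mwyz} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{mazurowski-yao} L. Mazurowski and X. Yao, \emph{The Yamabe invariant of $\R P^3$ via harmonic functions}, preprint (2023).

\bibitem{schoen} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989.

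\bibitem{stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).

\bibitem{vinberg} E. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys 40 (1985).

\bibitem{wxy} J. Wang, Z. Xie and G. Yu, \emph{On Gromov's dihedral extremality and rigidity conjectures}, preprint (2021).

\bibitem{yao} X. Yao, \emph{On the Yamabe invariant of certain compact manifolds with boundary}, arXiv:2302.11445.

\end{thebibliography}

\end{document}
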